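\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\exc}{Exc}
\def\D{{\mathbb{D}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\W{{\mathcal{W}}}
\def\bW{{\overline{W}}}
\def\x{{\mathsf{x}}}
\def\y{{\mathsf{y}}}
\def\ct{\chi_{\mathrm{top}}}

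\title[A dichotomy for Wahl singularities]{A dichotomy for Wahl singularities in degenerations of algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nonsingular projective surfaces whose $\Q$-Gorenstein degenerations with one singular point realize every Wahl singularity. They are the birationally ruled surfaces with $K^2\leq 4-8q$. For any other surface, of any Kodaira dimension, only $O(N(\log N)^c)$ of the roughly $N^2$ Wahl singularities of index at most $N$ are realized. The exponent of $N$ is optimal in every birational class. We assume no positivity of the canonical class and fix no polarization. The same bound holds for degenerations with several Wahl singularities, counted by the product of the indices. The reason is that, with boundedly many exceptions, every partial quotient in the associated continued fractions has to be repeated.
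\end{abstract}

\maketitle

%----------------------------------------------------------------------------
\section{Introduction}\label{s0}

Let $S$ be a nonsingular complex projective surface. In this paper, a \textit{degeneration of $S$} is a normal surface $W$ with only Wahl singularities $\frac{1}{n^2}(1,na-1)$ which is the special fiber of a projective $\Q$-Gorenstein smoothing $\W\to\D$ over a small disk, with general fiber $W_t$ deformation equivalent to $S$. The integer $n$ is the \textit{index} of the singularity. We are interested in the singularities that $W$ can have when $S$ is fixed.

For del Pezzo surfaces there is a good answer. Manetti \cite{Ma91} and Hacking--Prokhorov \cite{HP10} proved that for $\P^2$ the indices are the Markov numbers. Urz\'ua and Z\'u\~niga \cite{UZ25} treated all degrees by means of markings on Wahl chains, and they found a threshold. In degree at most $4$ every Wahl singularity is the only singular point of some degeneration, while in degree at least $5$ infinitely many are missing.

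For surfaces of general type, most of what is known requires $K_W$ to be nef. Then the list of singularities is finite by Alexeev's boundedness theorem \cite{Al94}, and there are explicit bounds in many cases \cite{RU19,ES20,FRU23}. Without nefness the list can be infinite. Flips and divisorial contractions come in infinite families \cite{HTU17}, their inverses can be iterated, and Evans--Urz\'ua \cite{EU21} used this to embed unbounded sequences of Milnor fibers of Wahl singularities in one surface of general type; see also \cite{PSU19}. Thus the question of \cite{UZ25} makes sense across the whole Enriques--Kodaira classification.

\begin{question}\label{q:main}
For which $S$ is every Wahl singularity the only singular point of a degeneration of $S$? For the other surfaces, how many Wahl singularities occur in this way?
\end{question}

We answer the first part completely, and we give an upper bound for the second which is optimal up to logarithmic factors. The \textit{basket} of $W$ is the list of its singularities $\frac{1}{n_i^2}(1,n_ia_i-1)$, $i=1,\ldots,k$. We say \textit{ruled} for Kodaira dimension $-\infty$, and we write $q$ for the irregularity.

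\begin{theorem}\label{mainthm1}
Let $S$ be a nonsingular projective surface.
\begin{itemize}
\item[(1)] If $S$ is ruled and $K_S^2\leq 4-8q(S)$, then every Wahl singularity is the only singular point of a degeneration of $S$.
\item[(2)] Otherwise, there is a constant $c=c(S)$ such that, for every $N\geq 3$, the degenerations of $S$ have at most $cN(\log N)^c$ distinct baskets with $n_1\cdots n_k\leq N$.
\end{itemize}
\end{theorem}

The number of Wahl singularities of index at most $N$ is asymptotic to $\frac{3}{2\pi^2}N^2$. Taking $k=1$, we obtain a zero--one law.

\begin{corollary}\label{maincor}
The Wahl singularities which are the only singular point of a degeneration of $S$ are either all of them or a set of density zero. The first alternative holds if and only if $S$ is ruled and $K_S^2\leq 4-8q(S)$.
\end{corollary}

Part (1) of Theorem \ref{mainthm1} uses the chains of fiber type of \cite[\S 8]{UZ25}. The new content is part (2), and above all the case of nonnegative Kodaira dimension. It says that the threshold between degrees $4$ and $5$ is one instance of a general fact: only a conic bundle with four blow-ups can produce a positive proportion of the Wahl singularities. The exponent of $N$ in (2) cannot be lowered in any birational class.

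\begin{theorem}\label{mainthm2}
Let $S$ be the blow-up of an arbitrary nonsingular projective surface at four points. Then, for every $n\geq 2$, there is a degeneration of $S$ whose only singular point is $\frac{1}{n^2}(1,n-1)$.
\end{theorem}

Behind the counting there is a constraint on each individual degeneration. To state it, normalize $a_i\leq n_i/2$, and expand $n_i/a_i$ as an ordinary continued fraction with last entry at least $2$.

\begin{theorem}\label{mainthm3}
Let $S$ be as in Theorem \ref{mainthm1}(2). There is a constant $c=c(S)$ with the following property. For any degeneration of $S$, at most $c$ integers occur exactly once in the combined list of partial quotients of $n_1/a_1,\ldots,n_k/a_k$.
\end{theorem}

For example, if $n/a$ has partial quotients $2,3,\ldots,s$ and $s\gg 0$, then no degeneration of $S$ has $\frac{1}{n^2}(1,na-1)$ as its only singular point.

\vspace{0.2cm}
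Let us outline the proof. We encode a chain of rational curves as a word in two letters. The word of a Wahl chain consists of two halves which mirror each other (Section \ref{s1}). This gives one way to pair up letters.

A second pairing comes from geometry. Although the surfaces $W$ are unbounded, the Wahl chains in their minimal resolutions can be blown down to configurations of bounded complexity (Section \ref{s3}). For this we use the orbifold Bogomolov--Miyaoka--Yau inequality, and Alexeev's theorem applied to an auxiliary pair. During the blow-down, letters cancel in pairs along boundedly many intervals (Section \ref{s4}). Following Wahl chains through a sequence of blow-downs is also the method of \cite{Ma91,RU19,ES20,UZ25}. What we add is the comparison of the two pairings.

Suppose that they agree at even one place. Then the Wahl chain lies in a fiber of a conic bundle with at least five other components, or it lies over a nodal curve of self-intersection zero (Section \ref{s5}). The first case puts $S$ in part (1) of Theorem \ref{mainthm1}. In the second case, the minimal model program for $\W$ bounds the index. If the pairings never agree, then almost every piece of a half word has a second copy among the half words. This replaces $N^2$ by $N$ in the count (Section \ref{s6}).

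We point out two limitations. We do not compute $c(S)$. Also, when $W$ has several singular points, our results constrain the basket as a whole and not each of its members; see Remark \ref{r:open}.

\tableofcontents

\subsubsection*{Notation}
\begin{itemize}
\item[] $W$ is a degeneration of $S$, with $k$ singular points.
\item[] $\phi\colon X\to W$ is the minimal resolution.
\item[] $D=\exc(\phi)$ is the reduced exceptional divisor, a disjoint union of Wahl chains.
\item[] $\#T$ is the number of irreducible components of a curve $T$.
\item[] $C$ is a constant depending only on $S$. It may increase from one line to the next.
\end{itemize}

%----------------------------------------------------------------------------
\section{Wahl chains and their words}\label{s1}

We write $[e_1,\ldots,e_r]$ for a chain of nonsingular rational curves $E_1,\ldots,E_r$ with $E_i^2=-e_i$. A \textit{Wahl chain} is the exceptional chain in the minimal resolution of a Wahl singularity. By \cite[Proposition 3.11]{KSB88}, the Wahl chains are generated from $[4]$, which has $(n,a)=(2,1)$, by the operations
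\begin{equation}\label{e:alg}
\begin{aligned}
[e_1,\ldots,e_r]&\mapsto[e_1+1,e_2,\ldots,e_r,2], & (a,n-a)&\mapsto(a,n),\\
[e_1,\ldots,e_r]&\mapsto[2,e_1,\ldots,e_{r-1},e_r+1], & (a,n-a)&\mapsto(n,n-a).
\end{aligned}
\end{equation}
In particular, $\sum_i(e_i-3)=1$ for every Wahl chain.

\begin{definition}\label{d:word}
The \textit{word} of a chain $[e_1,\ldots,e_r]$ with all $e_i\geq 2$ is
$$\x^{e_1-2}\,\y\,\x^{e_2-2}\,\y\cdots\y\,\x^{e_r-2}.$$
Thus each letter $\x$ belongs to a curve, and each letter $\y$ belongs to a node. For a word $v$, we let $\bar v$ be the word obtained by exchanging $\x$ and $\y$, and we let $v^*$ be $\bar v$ read backwards. A \textit{run} is a maximal sequence of consecutive equal letters.
\end{definition}

This is a form of Riemenschneider's point diagram \cite{Ri74}, and $v\mapsto\bar v$ is the usual duality of chains.

For a sequence $b=(\ell_1,\ldots,\ell_s)$ of positive integers, let $\langle b\rangle$ be its \textit{continuant}, that is, the numerator of the ordinary continued fraction with partial quotients $\ell_1,\ldots,\ell_s$. We use three standard properties:
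\begin{itemize}
\item $\langle bb'\rangle\geq\langle b\rangle\langle b'\rangle$ for a concatenation $bb'$;
\item the length of $b$ is $O(1+\log\langle b\rangle)$;
\item at most $2d$ sequences have continuant $d$.
\end{itemize}

\begin{lemma}\label{l:half}
The word of a Wahl chain has the form $u\,\x\x\,u^*$. If the runs of $u$ have lengths $\ell_1,\ldots,\ell_s$, then $n\geq\langle\ell_1,\ldots,\ell_s\rangle$. For $s\geq 2$, the partial quotients of $n/\min(a,n-a)$ are $\ell_1+1,\ell_2,\ldots,\ell_{s-1},\ell_s+1$. For $s\leq 1$, this fraction is an integer.
\end{lemma}

\begin{proof}
The word of $[4]$ is $\x\x$, and the operations \eqref{e:alg} send a word $\omega$ to $\x\omega\y$ and to $\y\omega\x$. This proves the first statement. Hence $u$, read from left to right, records the subtractive Euclidean algorithm that takes $(a,n-a)$ to $(1,1)$. The other statements follow.
\end{proof}

We call $u$ the \textit{half word} of the chain. Reversing the chain replaces $u$ by $\bar u$.

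\begin{example}
The Wahl chain $[3,5,2]$ has word $(\x\y)\x\x(\x\y)$. Here $u=\x\y$, and $n/a=5/2$ has partial quotients $2,2$.
\end{example}

For a word $v$, let $\Gamma(v)$ be the chain with word $v$, except that the self-intersection of its last curve is increased by one. So if $v$ ends with exactly $\alpha$ letters $\x$, then this last curve has self-intersection $-1-\alpha$.

\begin{lemma}\label{l:contract}
Let $v$ be a word.
\begin{itemize}
\item[(a)] The chain obtained by joining the last curves of $\Gamma(v)$ and $\Gamma(\bar v)$ blows down to a nonsingular rational curve of self-intersection $0$.
\item[(b)] Suppose that $v$ is not empty. Take the chain with word $v\,\x\x\,v^*$, increase by one the self-intersections of its two end curves, and join them to form a cycle. This cycle blows down to a nodal rational curve of self-intersection $0$.
\end{itemize}
\end{lemma}

\begin{proof}
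(a) If $v$ is empty, the chain is $[1,1]$. Otherwise, one of $v,\bar v$ ends in $\y$ and the other ends in $\x$. On the side ending in $\y$, the last curve is a $(-1)$-curve. Its contraction deletes the last letter of both words, and we conclude by induction.

(b) In the same way, a contraction deletes the first letter of $v$ and the last letter of $v^*$, as long as $v$ has at least two letters. When one letter is left, we have a $(-4)$-curve and a $(-1)$-curve meeting at two points. We contract the latter.
\end{proof}

%----------------------------------------------------------------------------
\section{Wahl chains in conic bundles and in blow-ups}\label{s2}

The Milnor fiber of a $\Q$-Gorenstein smoothing of a Wahl singularity is a rational homology ball. So $W$ and $S$ have the same $K^2$, $q$, $p_g$, and Betti numbers; see \cite[\S 1]{Ma91}. In particular $\rho(W)\leq b_2(S)$, and by Noether's formula
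\begin{equation}\label{e:noether}
K_S^2=10-8q(S)-\rho(W)\qquad\text{when }p_g(S)=0.
\end{equation}

\begin{lemma}\label{l:smooth}
Let $W$ be a projective surface with only Wahl singularities. Assume that a general point of $W$ lies on a nonsingular rational curve $F\subset W\setminus\Sing W$ with $F^2\geq 0$. Then $W$ has a projective $\Q$-Gorenstein smoothing, and $W_t$ is ruled.
\end{lemma}

\begin{proof}
The bundle $T_W|_F$ is globally generated and $K_W\cdot F<0$. Hence $H^2(T_W)=\Hom(T_W,\omega_W)^\vee=0$ and $H^2(\O_W)=0$. By the first vanishing, the local smoothings globalize (see \cite[\S 3]{HP10}). By the second, an ample line bundle extends. Finally, $F$ deforms to $W_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm1}(1)]
We use the canonical marking of \cite{UZ25}. Consider a Wahl chain different from $[4]$. After reversing it if necessary, its half word is $v\x$, and its word is $v\,\x\x\x\,\y\,v^*$. Let $B$ be a curve of genus $q=q(S)$. By Lemma \ref{l:contract}(a), we can blow up one fiber of $B\times\P^1\to B$ until it becomes the union of $\Gamma(v)$ and $\Gamma(\bar v)$. Now blow up four general points on the last curve of $\Gamma(v)$, and one on the last curve of $\Gamma(\bar v)$. The fiber consists of the given Wahl chain and five $(-1)$-curves. Contracting the chain, we obtain a projective surface with $\rho=6$ and $K^2=4-8q$. For $[4]$ we blow up four points on a fiber, and we get $K^2=5-8q$.

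Blow up nonsingular points until $K^2=K_S^2$, and apply Lemma \ref{l:smooth}. The general fiber is deformation equivalent to $S$, because the ruled surfaces with given $q$ and given $K^2<8-8q$ form one deformation class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Let $S$ be the blow-up of $S_0$ at four points. Blow up a point $p\in S_0$, and then three points on the exceptional curve $E$, so that $E^2=-4$. If $n\geq 3$, continue with $n-2$ successive infinitely near blow-ups along $E$, starting at a general point of $E$. Then blow up a general point of the last exceptional curve. We have constructed the Wahl chain $[n+2,2,\ldots,2]$. Its contraction $W$ has a birational morphism to $S_0$, and $K_W^2=K_{S_0}^2-4$. (These singularities form the Mori sequences over $\frac14(1,1)$ of \cite{HTU17}.)

Suppose first that $S_0=\P^2$. Lemma \ref{l:smooth} gives a smoothing of $W$. It blows down to a deformation of $\P^2$ \cite{W76}, which is trivial. So we have a projective birational morphism $\W\to\P^2\times\D$. After shrinking $\D$, it is an isomorphism outside $U\times\D$, where $U$ is a small ball around $p$. Since the target is nonsingular, there is a relatively ample divisor supported on the exceptional locus.

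For any $S_0$, we glue this modification of $U\times\D$ into $S_0\times\D$. The result is projective over $\D$, and its general fiber is obtained from $S_0$ by four blow-ups.
\end{proof}

The next lemma shows that the five $(-1)$-curves in the proof of Theorem \ref{mainthm1}(1) are not an accident. A \textit{leaf} of a fiber is a component which meets exactly one other component.

\begin{lemma}\label{l:fiber}
Let $T$ be the support of a fiber of a genus $0$ fibration on $X$. Assume that the components of $D$ contained in $T$ form a nonempty union of whole Wahl chains. Let $s$ be the number of components of $T$ not in $D$, and let $\epsilon$ be the number of leaves of $T$ in $D$. Then $s\geq 3+\epsilon$.
\end{lemma}

\begin{proof}
For a subcurve $Q\subset T$, let $\lambda(Q)$ be the number of leaves of $T$ in $Q$, and put $\mu(Q)=\lambda(Q)+\sum_{E\subset Q}(-E^2-3)$. The fiber $[1,1]$ has $\mu=-2$. Blowing up a node does not change $\mu(T)$. Blowing up any other point of $T$ lowers the sum by one and adds at most one leaf. Therefore $\mu(T)\leq -2$.

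Suppose that $T$ contains $h$ Wahl chains. They contribute $h+\epsilon$ to $\mu(T)$. Let $Q$ be a connected component of the union of the remaining curves, and let $\nu_Q\geq 1$ be the number of chains in $T$ that it meets. As $T$ is a tree, $\sum_Q(\nu_Q-1)=h-1$ and $\lambda(Q)\geq 2-\nu_Q$. Since $Q^2\leq -1$, adjunction gives $K_X\cdot Q\geq -1$. Hence
$$\mu(Q)=\lambda(Q)+K_X\cdot Q-\#Q\geq -(\nu_Q-1)-\#Q.$$
Adding up, we find $-2\geq h+\epsilon-(h-1)-s$.
\end{proof}

We will combine it with the following count. If a genus $0$ fibration on $X$ has $j$ horizontal components of $D$, and $s_T\geq 1$ is the number of components not in $D$ of the fiber $T$, then
\begin{equation}\label{e:rho}
\rho(W)=2-j+\sum_T(s_T-1).
\end{equation}

%----------------------------------------------------------------------------
\section{Bounded models}\label{s3}

From now on, $S$ is as in Theorem \ref{mainthm1}(2). Thus either $\kappa(S)\geq 0$, or $S$ is ruled with $K_S^2\geq 5-8q(S)$. We use three known results.

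\begin{itemize}
\item[(BMY)] If $Z$ is a projective surface with quotient singularities and $K_Z$ is nef, then $K_Z^2\leq 3\big(\ct(Z)-\sum_{z}(1-1/|G_z|)\big)$, where the $G_z$ are the local fundamental groups \cite{Mi84,Me99}.

\item[(ACC)] The numbers $t$ for which there is a projective log canonical pair $(Z,tB)$ of dimension at most $2$, with $B\neq 0$ reduced and $K_Z+tB\equiv 0$, contain no infinite increasing sequence \cite[Theorem 1.5]{HMX14}.

\item[(BND)] Fix a rational number $0<\beta<1$ and $V>0$. Consider the projective surface pairs $(Z,\beta B)$ with $B$ reduced, all log discrepancies at least $1-\beta$, and $K_Z+\beta B$ ample of self-intersection at most $V$. Then the pairs $(Z,B)$ form a bounded family. This is due to Alexeev \cite{Al94}; see also \cite[Theorems 1.3 and 1.6]{HMX14}.
\end{itemize}

\begin{proposition}\label{p:model}
For every degeneration $W$ of $S$, there are birational morphisms of nonsingular projective surfaces
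$$X\xleftarrow{\ \psi\ }X'\xrightarrow{\ \pi\ }Y$$
and a simple normal crossing divisor $\Delta\subset Y$ such that:
\begin{itemize}
\item[(a)] $\psi$ is a composition of at most $C$ blow-ups;
\item[(b)] $\Delta$ has at most $C$ components and at most $C$ nodes;
\item[(c)] the simple normal crossing divisor $G=\pi^{-1}(\Delta)\cup\exc(\pi)$ contains $\psi^{-1}(D)$ and $\exc(\psi)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $D\neq 0$. It is enough to find a birational morphism $X\to Y_0$ onto a nonsingular surface, such that the push-forward $D_0$ of $D$ has at most $C$ components and total $\delta$-invariant at most $C$. Indeed, the minimal log resolution $Y\to Y_0$ of $D_0$ then takes at most $C$ blow-ups. We let $\Delta$ be the preimage of $D_0$, and we obtain $X'$ from $X$ by performing those of these blow-ups that $X\to Y_0$ does not already contain.

\vspace{0.2cm}
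\textbf{Case 1: $S$ is ruled.} Uniruledness is preserved under specialization, so $X$ is ruled. As $D\neq 0$, it has a genus $0$ fibration over a curve of genus $q(S)$, with general fiber $F$. If $q(S)\geq 1$, then $D$ is vertical.

If $q(S)=0$, then $K_S^2\geq 5$. So $|-K_{W_t}|\neq\emptyset$ by Riemann--Roch, and we get $B_W\in|-K_W|$ by specialization. Write $K_X+B=\phi^*(K_W+B_W)\sim 0$. The divisor $B$ is integral, and all discrepancies of $\phi$ are negative. Hence $B\geq D$ and $D\cdot F\leq 2$, as in \cite{Ma91,UZ25}.

In either case, at most two components of $D$ are horizontal. The chains containing them have their vertical components in at most four fibers. Any other fiber $T$ containing a component of $D$ has $s_T\geq 3$ by Lemma \ref{l:fiber}. By \eqref{e:rho}, there are at most $\rho(W)$ such fibers. Let $Y_0$ be a relatively minimal model of the fibration. Then $\#D_0\leq C$. If $q(S)\geq 1$, the curve $D_0$ is a union of fibers. If $q(S)=0$, it is contained in an anticanonical divisor, and so $h^1(\O_{D_0})=h^0(K_{Y_0}+D_0)\leq 1$. This bounds its $\delta$-invariant.

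\vspace{0.2cm}
\textbf{Case 2: $\kappa(S)\geq 0$.} By specialization, a positive multiple of $K_W$ is effective. The minimal model program for the surface $W$ gives a birational morphism $W\to\bW$, where $\bW$ has quotient singularities, $K_{\bW}$ is semiample, and $\ct(\bW)\leq\ct(S)$. From (BMY) we get
$$\vol(K_W)=K_{\bW}^2\leq 3\ct(S)\qquad\text{and}\qquad|\Sing\bW|\leq 2\ct(S).$$

Suppose that $K_{\bW}$ is big. The divisor $K_X+D-\phi^*K_W$ is effective and $\phi$-exceptional, so $K_X+D$ is big of volume at most $3\ct(S)$. Let $t<1$ be the least nonnegative number such that $K_X+tD$ is pseudo-effective. If $t>0$, a log minimal model program ends with a Mori fiber space on whose general fiber the image of $K_X+tD$ is numerically trivial. By (ACC), these numbers $t$ cannot approach $1$. Therefore $K_X+\beta D$ is big for some rational $0<\beta<1$ independent of $W$.

Let $X\to Z$ be the morphism to the log canonical model $(Z,\beta D_Z)$ of $(X,\beta D)$. Its log discrepancies are at least $1-\beta$, since $D$ has simple normal crossings. By (BND), the pairs $(Z,D_Z)$ are bounded. Take $Y_0$ to be the minimal resolution of $Z$. Then $X\to Z$ factors through $Y_0$, and $D_0$ lies in the preimage of $D_Z\cup\Sing Z$. So $D_0$ is as required.

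Suppose that $K_{\bW}$ has Iitaka dimension $1$. It defines a genus $1$ fibration on $X$ for which $D$ is vertical. Let $Y_0$ be the relatively minimal model. The curve $D_0$ lies in fibers with rational components, and the Euler characteristics of these fibers add up to $12\chi(\O_S)$. Kodaira's classification of singular fibers gives the bounds.

Finally, suppose that $K_{\bW}\equiv 0$. The index one cover of $\bW$ has Du Val singularities, and its minimal resolution is a K3 surface or an abelian surface. In particular, only finitely many types of Du Val singularities can appear. The cyclic covering group acts faithfully on the line of holomorphic $2$-forms, so its order is bounded because $b_2\leq 22$. Hence $\bW$ has boundedly many singular points, and their local fundamental groups have bounded order. Take $Y_0$ to be its minimal resolution. Then $D_0$ lies in the exceptional divisor, and we are done.
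\end{proof}

%----------------------------------------------------------------------------
\section{Cancellation along a blow-down}\label{s4}

Let $\omega_1,\ldots,\omega_k$ be the words of the Wahl chains in $X$. A \textit{cut} is a position between two consecutive letters of one of these words, or at one of its ends. A cut with $i-1$ letters $\y$ to its left \textit{lies on} the curve $E_i$ of that chain. To \textit{orient} a cut is to declare one of its sides to be \textit{ahead} and the other to be \textit{behind}. The \textit{weight} of an oriented cut on $E_i$ is the number of letters $\x$ of $E_i$ which are behind it.

\begin{definition}\label{d:match}
Consider two oriented cuts of weights $\alpha,\alpha'$, lying on disjoint curves $E,E'$. They are \textit{matched} if there is a birational morphism $g\colon X\to X_1$ onto a nonsingular surface, with connected exceptional curve $R$, such that:
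\begin{itemize}
\item[(M1)] the components of $D$ which meet $R$ without being contained in it are exactly $E$ and $E'$;
\item[(M2)] each of $E,E'$ has a neighbor in its chain on the side ahead of the cut, and this neighbor is contained in $R$;
\item[(M3)] $g(E)$ and $g(E')$ are nonsingular, they cross transversally at the point $g(R)$, and $g(E)^2=-1-\alpha$, $g(E')^2=-1-\alpha'$.
\end{itemize}
\end{definition}

\begin{remark}\label{r:orient}
By (M3), each of $E,E'$ meets $R$ at one point only. So a neighbor behind the cut is not in $R$. By (M1), if we walk along a chain ahead of one cut, then we stay in $R$ until the chain ends or we reach the curve of the other cut. It follows that two matched cuts on the same chain either point towards each other, or point away from each other.
\end{remark}

An \textit{interval} is a set of consecutive letters in one of the $\omega_i$.

\begin{proposition}\label{p:zip}
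We have $k\leq C$. Moreover, there are at most $C$ pairs of intervals $(I_j,I_j')$, all mutually disjoint and each with a direction of reading, such that:
\begin{itemize}
\item[(1)] if $I_j$ reads as the word $v$, then $I_j'$ reads as $\bar v$;
\item[(2)] for every $h$ between $0$ and the length of $I_j$, the cuts reached after reading $h$ letters of $I_j$ and of $I_j'$, oriented in the direction of reading, are matched;
\item[(3)] the letters outside all $I_j,I_j'$ form at most $C$ intervals, each consisting of one repeated letter.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\psi$, $\pi$, and $G$ as in Proposition \ref{p:model}. We identify components of $D$ with their strict transforms in $X'$. The centers of the blow-ups in $\pi$, including the infinitely near ones, form a forest: the successors of a center $z$ are the centers in its first infinitesimal neighborhood. Let $E_z\subset X'$ be the curve created by blowing up $z$.

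\vspace{0.2cm}
\textbf{Step 1: boundedly many paths.} We have $\rho(X')\leq\rho(W)+\#D+C$, and all but $C$ components of $D$ are $\pi$-exceptional. Hence at most $C$ components of $G$ are not in $D$. If $z$ has no successor, then $E_z^2=-1$, and so $E_z$ is not in $D$. Thus the forest has at most $C$ terminal vertices, and consequently at most $C$ branching vertices. Remove all of these, together with the centers $z$ for which $E_z$ is not in $D$. What is left is a union of at most $C$ paths.

The curves created along one path have at most three connected components in $X'$. Indeed, their union is connected just after the last one is created. All later centers on this union lie over that last curve, which meets at most two of the others. It follows that $k\leq C$.

The dual graphs of $G$ and $\Delta$ have the same first Betti number, so $G$ has at most $\#D+C$ nodes. At least $\#D-k-C$ of them are nodes of $D$. Call a component of $D$ \textit{plain} if it is disjoint from $\exc(\psi)$ and meets no component of $G$ other than its neighbors in its chain. By this count, all but $C$ components of $G$ are plain. We also remove the centers $z$ for which $E_z$ is not plain, and we still have at most $C$ paths.

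\vspace{0.2cm}
\textbf{Step 2: the shape of a path.} Call a center \textit{nodal} if, when it is blown up, it lies on two components of the image of $G$. If $z$ is a nodal center in one of our paths, then its unique successor is nodal as well. Otherwise $E_z$ would meet the rest of $G$ at three points, and it would not be plain. So each path is a segment of non-nodal centers followed by a segment of nodal centers.

Along a non-nodal segment, all curves created except possibly the last two form a string of consecutive $(-2)$-curves in a Wahl chain. The word of this string is a power of $\y$.

\vspace{0.2cm}
\textbf{Step 3: nodal segments.} Let $z_1,\ldots,z_m$ be a nodal segment, and let $z_{m+1}$ be the successor of $z_m$. Name the two curves through $z_j$ as $A_j,B_j$, in such a way that
$$(A_{j+1},B_{j+1})=(E_{z_j},B_j)\qquad\text{or}\qquad(A_{j+1},B_{j+1})=(A_j,E_{z_j}).$$
Record step $j$ by the letter $\y$ in the first case, and by $\x$ in the second.

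Suppose that $i<j$ are consecutive $\y$-steps. The curve $E_{z_i}$ passes through $z_{i+1},\ldots,z_j$ and through no other center. So in $X'$ it meets $E_{z_j}$ and has self-intersection $-2-(j-i-1)$. As these curves are plain, the same holds in $X$. Thus they are neighbors in a Wahl chain, and $E_{z_i}$ has exactly the $j-i-1$ letters $\x$ recorded between the two steps. The same holds for the curves $B_j$, with $\x$ and $\y$ exchanged.

Delete the first two and the last two runs of the record. If a nonempty word $v$ remains, then the curves $A_j$ give an interval $I$ reading $v$, and the curves $B_j$ give an interval $I'$ reading $\bar v$. These are our pairs. They are mutually disjoint, since each curve is created only once.

Let us check (2). Corresponding cuts of $I$ and $I'$ come just before some step $j$, and they lie on $A_j$ and $B_j$. Both curves were created within the segment, and both are replaced within it. Let $R'\subset X'$ be the union of the curves created at $z_j$ and at its descendants. It contracts to a nonsingular point, where $A_j$ and $B_j$ cross transversally. It contains their next neighbors, and it meets no other component of $G$ outside $R'$. If $A_j$ was created at step $i$, then after this contraction its self-intersection is $-1-(j-1-i)$, and $j-1-i$ is the weight of the cut. The same applies to $B_j$.

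The locus $\exc(\psi)$ lies in $G$ and misses $A_j\cup B_j$. So each of its connected components is contained in $R'$ or is disjoint from $R'$. Therefore $R=\psi(R')$ contracts to the same nonsingular point, and it satisfies Definition \ref{d:match}.

Finally, the curves created during a deleted run form a string of $(-2)$-curves, except for the last one. Hence the letters not covered by our intervals belong to at most $C$ strings of $(-2)$-curves, together with at most $C$ further curves and nodes. This proves (3).
\end{proof}

%----------------------------------------------------------------------------
\section{Wahl chains that cancel against themselves}\label{s5}

Let $u\,\x\x\,u^*$ be the word of a Wahl chain. A factorization $u=vv'$ gives the two cuts
$$v\ \big|\ v'\,\x\x\,v'^*\ \big|\ v^*.$$
We call them \textit{mirror cuts}.

\begin{proposition}\label{p:mirror}
There is an integer $m=m(S)$ with the following property. Let $P$ be a singular point of index $n$ on a degeneration of $S$. If two mirror cuts on the chain of $P$ are matched for some orientations, then $n\leq m$.
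\end{proposition}

\begin{proof}
Let $E,E',R$, and $g\colon X\to X_1$ be as in Definition \ref{d:match}, with $E$ on the left. By (M1), every other Wahl chain is contained in $R$ or is disjoint from $R$. By Remark \ref{r:orient}, there are two cases.

\vspace{0.2cm}
\textbf{Case 1: the cuts point towards each other.} The part of the chain between $E$ and $E'$ lies in $R$. By (M3), the image of the chain in $X_1$ is the union of $\Gamma(v)$ and $\Gamma(\bar v)$ in Lemma \ref{l:contract}(a). So its preimage $T\subset X$ is the support of a fiber of a genus $0$ fibration. Every other chain is contained in $T$ or is disjoint from $T$, so $D$ is vertical. A general fiber is then a nef curve on $W$ of canonical degree $-2$. Hence no positive multiple of $K_W$ is effective, and $S$ is ruled.

The two end curves of the chain of $P$ are leaves of $T$. Lemma \ref{l:fiber} gives $s_T\geq 5$. By \eqref{e:rho} and \eqref{e:noether}, we get $\rho(W)\geq 6$ and $K_S^2\leq 4-8q(S)$. This contradicts our assumption on $S$.

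\vspace{0.2cm}
\textbf{Case 2: the cuts point away from each other.} Now the two tails of the chain lie in $R$. By (M3), the image of the chain in $X_1$ is the cycle of Lemma \ref{l:contract}(b) for the word $v'$. It blows down to a nodal rational curve of self-intersection $0$. The pull-back of this curve to $X$ is nef, and it is orthogonal to $K_X$ and to all components of $D$. So it is the pull-back of a nef effective divisor $F$ on $W$, with
$$P\in F,\qquad F^2=0,\qquad K_W\cdot F=0.$$

This cannot happen if $S$ is ruled. For $q(S)\geq 1$, no nonsingular model of $X$ contains a singular rational curve. For $q(S)=0$ we have $K_W^2>0$, against the Hodge index theorem. Therefore $\kappa(S)\geq 0$.

\vspace{0.2cm}
\noindent\textbf{Claim:} Every irreducible component of $F$ through $P$ is singular at $P$.

\begin{proof}[Proof of the claim]
Let $E=E_i$. Define integers by $t_0=0$, $t_1=1$, and $t_{j+1}=e_jt_j-t_{j-1}$, and put $U_1=\sum_{j\leq i}t_jE_j$. Its coefficients are positive, and $U_1\cdot E_j=0$ for $j<i$. Let $\gamma$ be the number of letters $\x$ at the end of $v$, so that $e_i=2+\alpha+\gamma$. Set
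$$A=t_i,\qquad B=(1+\gamma)t_i-t_{i-1}.$$
Then $U_1\cdot E=-B-(1+\alpha)A$, and so $U_1^2=-AB-(1+\alpha)A^2$.

The pair $(A,B)$ depends only on $v$. It is $(1,1)$ for the empty word. Appending $\x$ changes it to $(A,A+B)$, and appending $\y$ changes it to $(A+B,B)$. Hence the pair of $\bar v$ is $(B,A)$. The same construction from the right end of the chain thus gives a divisor $U_2$, disjoint from $U_1$, with coefficient $B$ on $E'$ and $U_2^2=-AB-(1+\alpha')B^2$.

Let $U=U_1-U_2$. Then $g_*U=A\,g(E)-B\,g(E')$, and by (M3)
$$(g_*U)^2=-(1+\alpha)A^2-2AB-(1+\alpha')B^2=U^2.$$
The divisor $U-g^*g_*U$ is therefore $g$-exceptional of self-intersection $0$, so it vanishes. In particular, $U$ is orthogonal to every component of $R$.

Consider a component of $F$ through $P$. Its strict transform lies in $R$ and meets the chain of $P$. By (M1), it can meet the chain only along the supports of $U_1$ and $U_2$. As it is orthogonal to $U$, it meets both. So the component has at least two branches at $P$.
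\end{proof}

We now run the minimal model program for $\W$ over $\D$; see \cite{KM98} and \cite[\S 5]{HTU17}. The special fiber stays normal with quotient singularities. At each step, some nonsingular rational curves $\Gamma\subset W$ with $K_W\cdot\Gamma<0$ are contracted. In the case of a flip, new curves are then extracted over their images.

No such $\Gamma$ passes through $P$. Indeed, $\Gamma$ is a component of an effective pluricanonical divisor. Since $F$ is nef and $K_W\cdot F=0$, we get $F\cdot\Gamma=0$. If $P\in\Gamma$, then $\Gamma$ is a component of $F$, which contradicts the claim. So the step is an isomorphism near $P$. Moreover, $F$ descends to the contracted surface, and in the case of a flip we pull it back to the new special fiber. The result is again a nef effective $\Q$-divisor with $F^2=K\cdot F=0$, and it is unchanged near $P$. Thus the argument applies to every step.

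We may therefore assume that $K_{\W}$ is nef over $\D$. Then $K_W^2=0$ by the Hodge index theorem, and $W_t$ is minimal of Kodaira dimension $0$ or $1$. Let $M\subset W_t$ be the Milnor fiber at $P$. We have $\pi_1(M)=\Z/n$, and the universal cover of $M$ is induced by the index one cover of the singularity \cite[\S 2]{H13}. So $K_{W_t}|_M$ has order $n$ in $H^2(M,\Z)$.

If $\kappa(S)=0$, then $12K_{W_t}\sim 0$, and so $n$ divides $12$.

If $\kappa(S)=1$, let $m$ be the least common multiple of the multiplicities of the fibers of the elliptic fibration. It is a deformation invariant \cite{Ii70}. By the canonical bundle formula, $mK_{W_t}$ is an integral multiple of the class of a fiber in $H^2(W_t,\Z)$. The divisor $K_W$ is semiample and defines a fibration on $W$. Pick $w\in W$ on a fiber not containing $P$, and points $w_t\in W_t$ tending to $w$. The elliptic fibers through the $w_t$ have bounded degree. So a sequence of them converges to a connected curve through $w$ of canonical degree $0$. This curve lies in the fiber through $w$, and hence it misses $P$. For some small $t$ we thus have an elliptic fiber disjoint from $M$. Then $mK_{W_t}|_M=0$, and $n$ divides $m$.
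\end{proof}

\begin{remark}
Case 2 does occur. It is modeled on Kawamata's degenerations of multiple elliptic fibers \cite{Ka92}, where the index of the singularity divides the multiplicity of a fiber of $W_t$. This is why we fix the deformation class of $S$, and not only its numerical invariants.
\end{remark}

%----------------------------------------------------------------------------
\section{Counting baskets}\label{s6}

Write $\omega_i=u_i\,\x\x\,u_i^*$ for $i=1,\ldots,k$. We define two partial involutions on the set of all runs of $\omega_1,\ldots,\omega_k$.

The first one, $\sigma$, exchanges each run of $u_i$ other than the last with the corresponding run of $u_i^*$. It is undefined on at most two central runs of each $\omega_i$.

The second one, $\tau$, comes from Proposition \ref{p:zip}. It is defined on a run when that run, the letter before it, and the letter after it all lie in one of the intervals $I_j,I_j'$. It sends the run to the corresponding run in the other interval of the pair. By Proposition \ref{p:zip}(3), it is undefined on at most $C$ runs.

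Both involutions preserve the lengths of runs, and they have no fixed points.

\begin{definition}
A run is \textit{regular} if it has two adjacent runs, $\sigma$ and $\tau$ are defined on it and on both adjacent runs, and its chain has index greater than $m(S)$. An orbit under $\sigma$ and $\tau$ is \textit{regular} if all its runs are regular, and \textit{exceptional} otherwise.
\end{definition}

Since $k\leq C$, at most $C$ runs are not regular. So there are at most $C$ exceptional orbits.

\begin{lemma}\label{l:four}
If $\varrho$ is a regular run, then $\tau(\varrho)\neq\sigma(\varrho)$. Consequently, every regular orbit contains at least two runs of the half words $u_1,\ldots,u_k$.
\end{lemma}

\begin{proof}
Suppose that $\tau(\varrho)=\sigma(\varrho)$. By Remark \ref{r:orient}, the intervals containing $\varrho$ and $\tau(\varrho)$ are read in opposite directions along their common chain. So the cut at the left end of $\varrho$ is matched with the cut at the right end of $\sigma(\varrho)$. These are mirror cuts, which contradicts Proposition \ref{p:mirror}. Hence a regular orbit contains at least two $\sigma$-pairs, and each $\sigma$-pair has one member in a half word.
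\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm3}]
Consider an integer which is the length of exactly one run of $u_1,\ldots,u_k$. By Lemma \ref{l:four}, this run is the last run of some $u_i$, or it belongs to an exceptional orbit. So there are at most $C$ such integers. By Lemma \ref{l:half}, the list of run lengths and the list of partial quotients differ in at most $2k\leq C$ entries.
\end{proof}

For the count, we need to group the regular orbits into boundedly many parallel families. A \textit{block} is a maximal sequence of consecutive runs belonging to regular orbits.

\begin{lemma}\label{l:blocks}
The involutions $\sigma$ and $\tau$ act on the set of blocks, with at most $C$ orbits. Each orbit contains at least two blocks that lie in the half words.
\end{lemma}

\begin{proof}
By regularity, each of $\sigma,\tau$ sends a block and its two adjacent runs to a sequence of consecutive runs. The adjacent runs belong to exceptional orbits, and so do their images. Hence the image of a block is a block.

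Take a block and a run $\varrho$ adjacent to it. Some composition of $\sigma$ and $\tau$ carries $\varrho$ to a run which is not regular. The same composition carries the block to a block adjacent to that run. There are at most $C$ blocks of this kind, and so at most $C$ orbits.

Let $b$ be a block. It lies in one of the intervals of Proposition \ref{p:zip}, so $\tau(b)\neq b$. It also lies on one side of the center of its chain, so $\sigma(b)\neq b$. If $\tau(b)=\sigma(b)$, then $\tau$ reverses the order of the runs by Remark \ref{r:orient}, as $\sigma$ does. The two maps would then agree on $b$, against Lemma \ref{l:four}. So the orbit of $b$ contains at least two $\sigma$-pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm1}(2)]
Consider a degeneration with $n_1\cdots n_k\leq N$. Its \textit{pattern} consists of $k$, the number of runs and the first letter (if any) of each $u_i$, the involution $\tau$, and the set of runs which are not regular. By Lemma \ref{l:half}, the total number of runs is at most $C\log N$. The involution $\tau$ is specified by the positions and directions of at most $C$ sequences of consecutive runs. Therefore there are at most $C(\log N)^C$ patterns.

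Fix a pattern. It determines the positions of the blocks and of all orbits. Choose one block in each orbit of blocks, and let $b_1,\ldots,b_h$ be their sequences of run lengths. Choose also the last run of each nonempty $u_i$, and one run of the half words in each exceptional orbit that contains one. Let $\ell_1,\ldots,\ell_{h'}$ be the lengths of the distinct runs so chosen. None of these runs lies in a block. We have $h+h'\leq C$, and these data determine $u_1,\ldots,u_k$, hence the basket.

Put $d_j=\langle b_j\rangle$. By Lemma \ref{l:blocks}, each $b_j$ appears at least twice in the half words, possibly reversed, and all these appearances are disjoint. Reversal does not change a continuant. So Lemma \ref{l:half} gives
$$d_1^2\cdots d_h^2\;\ell_1\cdots\ell_{h'}\leq n_1\cdots n_k\leq N.$$
At most $2d_j$ sequences have continuant $d_j$. Hence the number of baskets with the given pattern is at most
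\begin{align*}
\sum_{d_1^2\cdots d_h^2\,\ell_1\cdots\ell_{h'}\leq N}\ \prod_{j=1}^h 2d_j
&\leq\sum_{d_j,\,\ell_i\leq N}\frac{N}{d_1^2\cdots d_h^2\,\ell_1\cdots\ell_{h'}}\prod_{j=1}^h 2d_j\\
&\leq N(2+2\log N)^{h+h'}.
\end{align*}
Summing over the patterns finishes the proof.
\end{proof}

\begin{remark}\label{r:open}
Suppose that $S$ is a del Pezzo surface of degree at least $5$. Then $-K_W$ is big, and $W$ has no local-to-global obstructions \cite[Proposition 3.1]{HP10}. So we can keep any one singular point and smooth the others. In this case, the bound $cN(\log N)^c$ applies to all Wahl singularities of index at most $N$ that appear on any degeneration of $S$.

When $\kappa(S)\geq 0$, such partial smoothings may be obstructed. Our argument then leaves open the possibility that the repetitions required by Theorem \ref{mainthm3} are supplied by the other singular points. We do not know whether the set of individual members of all baskets has density zero in this case.
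\end{remark}

%----------------------------------------------------------------------------
\end{document}
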